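\documentclass[10pt,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\opH}{\operatorname{H}}
\newcommand{\gen}{{\mathrm{gen}}}

\begin{document}

\title{Shifted generic cohomology, one digit at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parshall, Scott and Stewart proved that, once $r$ is large in terms of $m$ and the root system, the cohomology $\opH^m(G(p^r),L)$ of a finite Chevalley group with irreducible coefficients agrees with both the rational and the generic cohomology of an irreducible $G$-module $L'$. The highest weight of $L'$ is found by rotating the $p$-adic digits of the highest weight of $L$. Their proof rests on the generic cohomology theorem of Cline, Parshall, Scott and van der Kallen, on weight estimates for higher Frobenius kernels, and on an inductive bound for digits.

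We give a short proof of the full theorem, including its $\Ext$ form, which uses none of these. The Lang map of $G^r$ and the K\"unneth formula reduce the problem to $r$ cohomology groups, one for each digit, arranged around a circle. Each of them imposes a linear inequality, and the theorem follows by adding the inequalities. For cohomology it is enough that $r\geq(2m(h-1)+1)(m(2h-1)+1)$, where $h$ is the Coxeter number.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected algebraic group over $k=\bar{\mathbb F}_p$, split over $\Fp$, with root system $\Phi$ and Coxeter number $h$. For $q=p^r$, its ${\mathbb F}_q$-points form the finite Chevalley group $G(q)$. Cline, Parshall, Scott and van der Kallen \cite{CPSK77} showed that, for a fixed finite dimensional rational $G$-module $M$, the groups $\opH^m(G(q),M)$ stabilize as $q$ grows. The stable value is the generic cohomology $\opH^m_\gen(G,M)$, and it is also the rational cohomology of a sufficiently high Frobenius twist of $M$. How large $q$ must be depends on $M$, so this result does not by itself apply to all the irreducible modules of any one group $G(q)$.

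Parshall, Scott and Stewart \cite[Thm.~5.8]{PSS} overcame this difficulty. They proved that if $r$ exceeds a bound depending only on $\Phi$ and $m$, then the $r$ digits of any $q$-restricted weight $\lambda$ can be rotated to give a weight $\lambda'$ with
\begin{equation}\label{intro}
\opH^m(G(q),L(\lambda))\cong\opH^m_\gen(G,L(\lambda'))\cong\opH^m(G,L(\lambda')).
\end{equation}
They also proved the corresponding statement for $\Ext^m_{G(q)}(L(\mu),L(\lambda))$, where $\mu$ is $p^\epsilon$-restricted and the bound on $r$ may depend on $\epsilon$. The purpose of this paper is to give a short proof of both statements, for all primes; see Theorem \ref{main}.

The theorem goes back to the degree one results of Bendel, Nakano and Pillen \cite[Thms.~5.5, 5.6]{BNP06} and to questions of Stewart \cite[\S3]{Ste12}. The proof in \cite{PSS}, the only one we know of, has five stages. Weights in the cohomology of Frobenius kernels are estimated through a succession of spectral sequences. The estimates are used to truncate $\ind_{G(q)}^Gk$. A double induction bounds the number of digits in which $\lambda$ and $\mu$ can differ. A long string of zero digits is found by counting. Finally, the main theorem of \cite{CPSK77} is invoked. That theorem was later reproved in \cite{BNP14}, by a detailed analysis of the cohomology of the Frobenius kernels of a Borel subgroup.

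We keep the counting step of \cite{PSS}, and replace the other four by the following argument. Embed $G$ in $G^r$ by $g\mapsto(g,F(g),\dots,F^{r-1}(g))$, where $F$ is the Frobenius morphism, so that each digit of $\lambda$ has its own copy of $G$. Inducing up to $G^r$ shows that $\Ext^m_{G(q)}(L(\mu),L(\lambda))$ is controlled by cyclic sequences of dominant weights $\nu_0,\dots,\nu_{r-1}$ and degrees $n_0,\dots,n_{r-1}$ with $\sum n_i=m$. The sequences with $\nu_0=0$ control $\Ext^m_G(L(\mu),L(\lambda))$. At the $i$th digit, dimension shifting gives
$$p|\nu_{i+1}|\leq|\nu_i|+2n_i(p-1)(h-1),$$
where $|\nu|$ is the pairing of $\nu$ with the highest coroot. Adding around the circle and cancelling $p-1$ leaves
$$|\nu_0|+\cdots+|\nu_{r-1}|\leq 2m(h-1).$$
Thus only boundedly many $\nu_i$ are nonzero, whatever $p$ and $r$ may be. This one fact yields both the digit bound and the comparison between $G$ and $G(q)$.

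There are some by-products. The bound on $r$ has a closed form. The digit bound for extensions between irreducible modules \cite[Thms.~5.2, 5.4]{PSS} becomes $m(2h-1)$. The weight $\mu$ need only have at most $\epsilon$ nonzero digits, in any positions. The generic cohomology theorem, with other constants, comes out as a consequence.

Several of the ingredients are borrowed. The idea of filtering an induced module by way of the Lang map, and of studying restriction through the resulting long exact sequence, is due to Bendel, Nakano and Pillen \cite{BNP11}, \cite{BNP14}. We apply it to $G^r$ in place of $G$. This amounts to viewing $G(q)$ as the $\Fp$-points of a Weil restriction, a classical device which Friedlander \cite{Fri10} used for support varieties. Lemma \ref{key} belongs to the family of estimates in \cite[Prop.~5.2]{BNP04} and \cite[\S3]{PSS}, and its opening spectral sequence step is the one used in \cite[Thm.~4.4]{PSS}. Finally, the $\nu_i$ behave like the carries in the $p$-adic computations of \cite[\S11]{Qui72}, \cite{CPSK77} and \cite[\S2]{BNP14}. What we add is the factorization over digits in \S4, and the observation that it reduces the theorem to a single summation.

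\section{Some preliminaries}

Our general reference is \cite{Jan}, and modules for algebraic groups are rational. Fix a split maximal torus $T$ and a set of positive roots, with half sum $\rho$. Let $X^+$ be the set of dominant weights, and $X_r^+$ the set of $p^r$-restricted ones, with $X_0^+=\{0\}$. For $\lambda\in X^+$ we have the irreducible, induced and Weyl modules $L(\lambda)$, $\nabla(\lambda)$ and $\Delta(\lambda)$. If $\lambda^*=-w_0\lambda$, then $L(\lambda)^*\cong L(\lambda^*)$ and $\nabla(\lambda^*)^*\cong\Delta(\lambda)$. We write $M^{[e]}$ for the pull-back of $M$ along $F^e$, and $G_1$ for the kernel of $F$. For finite dimensional $M$ and $M'$, generic cohomology is the limit
$$\Ext^n_{G,\gen}(M,M')=\varprojlim_q\,\Ext^n_{G(q)}(M,M')$$
along restriction maps, and $\opH^n_\gen(G,M')$ is the case $M=k$.

Let $\alpha_0^\vee$ be the highest coroot, and define the \emph{size} of a weight $\omega$ to be $|\omega|:=(\omega,\alpha_0^\vee)$. Size is a linear function, non-negative on positive roots, so $\omega\leq\omega'$ implies $|\omega|\leq|\omega'|$. Also $|\omega^*|=|\omega|$ and $|\rho|=h-1$. A nonzero dominant weight has size at least $1$.

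Each $\lambda\in X_r^+$ is uniquely of the form $\sum_{i=0}^{r-1}p^i\lambda_i$ with $\lambda_i\in X_1^+$. The $\lambda_i$ are its \emph{digits}, and we read their subscripts modulo $r$. For $e\geq0$ and $q=p^r$, the \emph{$q$-shift} $\lambda^{[e]_q}$ is the weight in $X_r^+$ whose $i$th digit is $\lambda_{i-e}$.

A \emph{filtration} will mean an exhaustive chain $0=M_0\subseteq M_1\subseteq\cdots$ of submodules. Cohomology commutes with direct limits \cite[I.4.17]{Jan}, so $\opH^n$ vanishes on a filtered module if it vanishes on every section. A tensor product of filtered modules is filtered by the tensor products of the sections: list the tuples of indices in order of increasing sum.

We use the K\"unneth formula, the Lyndon--Hochschild--Serre spectral sequence, and the following standard facts.

\smallskip
(A) (Curtis, Steinberg; \cite[II.3.15, II.3.17, II.10.2]{Jan}.) If $\lambda\in X_1^+$, then $L(\lambda)$ is irreducible for $G_1$. The module $\St=L((p-1)\rho)$ is injective for $G_1$. If $\lambda\in X_r^+$, then $L(\lambda)\cong\bigotimes_{i=0}^{r-1}L(\lambda_i)^{[i]}$. Since $F^r$ is the identity on $G(q)$, it follows that $L(\lambda)^{[e]}\cong L(\lambda^{[e]_q})$ as $G(q)$-modules.

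\smallskip
(B) (\cite[II.4.13]{Jan}.) For $\nu,\gamma\in X^+$, we have $\Ext^n_G(\Delta(\nu),\nabla(\gamma))=0$ unless $n=0$ and $\nu=\gamma$. Consequently, if $W$ is finite dimensional and $\Ext^n_G(\Delta(\nu),W)\neq0$, then $W$ has a weight $\gamma\geq\nu$. (Reduce to $W=L(\gamma)$ and induct on $n$, using the inclusion $L(\gamma)\subseteq\nabla(\gamma)$.)

\smallskip
(C) (Donkin, Koppinen; \cite{Kop84}, \cite[II.4.20]{Jan}.) Let $G\times G$ act on $k[G]$ by $((g,g')f)(y)=f(g^{-1}yg')$. Then $k[G]$ has a filtration with sections the outer tensor products $\nabla(\nu)\boxtimes\nabla(\nu^*)$, one for each $\nu\in X^+$. Only the section $\nu=0$ has a nonzero fixed vector, so it accounts for the constants, and $k[G]/k$ is filtered by the sections with $\nu\neq0$.

\smallskip
(D) (Lang; \cite[\S16]{Bor}.) Let $\Gamma$ be a connected affine algebraic group with an $\Fp$-structure, and let $\sigma$ be its Frobenius morphism, with fixed point group $\Gamma^\sigma$. Then $x\mapsto x\sigma(x)^{-1}$ induces an isomorphism of varieties $\Gamma/\Gamma^\sigma\cong\Gamma$.

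\smallskip
(E) (\cite[I.3.6, I.4.6, I.5.13]{Jan}.) Let $H$ be a closed subgroup of an affine algebraic group $\Gamma$, with $\Gamma/H$ affine. For every $\Gamma$-module $M$, restriction to $H$ followed by evaluation at the identity coset is an isomorphism
$$\opH^n(\Gamma,M\otimes k[\Gamma/H])\cong\opH^n(H,M).$$
Hence, for two such subgroups $H'\subseteq H$, restriction from $H$ to $H'$ corresponds to the inclusion $k[\Gamma/H]\subseteq k[\Gamma/H']$.

\section{Bounding weights at a single digit}

The next lemma is the only estimate that we need.

\begin{lem}\label{key}
Let $\lambda\in X_1^+$ and $\nu\in X^+$, and let $V$ be a finite dimensional $G$-module whose weights have size at most $b$. If $\Ext^n_G(L(\lambda)\otimes\Delta(\nu)^{[1]},V)\neq0$, then
$$|\lambda|+p|\nu|\leq b+2n(p-1)(h-1).$$
\end{lem}

\begin{proof}
Identify $G/G_1$ with $G$ through $F$, and define $G$-modules $W_j$ by $W_j^{[1]}=\Ext^j_{G_1}(L(\lambda),V)$. These are finite dimensional. The spectral sequence \cite[I.6.6]{Jan}
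$$\Ext^i_G(\Delta(\nu),W_j)\implies\Ext^{i+j}_G(L(\lambda)\otimes\Delta(\nu)^{[1]},V)$$
and (B) show that, for some $j\leq n$, the module $W_j$ has a weight $\gamma\geq\nu$.

Define $\Omega$ by the exact sequence of $G$-modules $0\to k\to\St\otimes\St^*\to\Omega\to0$. Its weights have size at most $2(p-1)(h-1)$. After tensoring the sequence with any $V\otimes\Omega^{\otimes t}$, the middle term is $G_1$-injective. The connecting homomorphisms therefore give a $G$-equivariant surjection
$$\Hom_{G_1}(L(\lambda),V\otimes\Omega^{\otimes j})\twoheadrightarrow\Ext^j_{G_1}(L(\lambda),V),$$
which is the identity if $j=0$. So there is a nonzero $G_1$-homomorphism $f:L(\lambda)\to V\otimes\Omega^{\otimes j}$ of $T$-weight $p\gamma$. Since $L(\lambda)$ is irreducible for $G_1$, the map $f$ is injective. It sends a highest weight vector to a nonzero vector of weight $\lambda+p\gamma$, whence
$$|\lambda|+p|\nu|\leq|\lambda+p\gamma|\leq b+2j(p-1)(h-1).$$
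As $j\leq n$, the lemma follows.
\end{proof}

For $\lambda,\mu\in X_1^+$ and $\nu,\nu'\in X^+$, put
$$E^n_{\lambda,\mu}(\nu,\nu'):=\opH^n\bigl(G,\,L(\mu)^*\otimes L(\lambda)\otimes\nabla(\nu)\otimes\nabla(\nu'^*)^{[1]}\bigr).$$

\begin{cor}\label{step}
Suppose that $E^n_{\lambda,\mu}(\nu,\nu')\neq0$.
\begin{enumerate}
\item[(a)] We have $p|\nu'|\leq|\nu|+2n(p-1)(h-1)$.
\item[(b)] If $n=0$ and $\nu=0$, then $\lambda=\mu$.
\item[(c)] If $\lambda=\mu=0$ and $\nu\neq0$, then $\nu'\neq0$.
\end{enumerate}
\end{cor}

\begin{proof}
The group in question can be written in the two forms
\begin{gather*}
\Ext^n_G(L(\mu)\otimes\Delta(\nu')^{[1]},L(\lambda)\otimes\nabla(\nu)),\\
\Ext^n_G(L(\lambda^*)\otimes\Delta(\nu')^{[1]},L(\mu^*)\otimes\nabla(\nu)).
\end{gather*}
Applied to the first, Lemma \ref{key} gives
$$|\mu|+p|\nu'|\leq|\lambda|+|\nu|+2n(p-1)(h-1).$$
Applied to the second, it gives the same inequality with $\lambda$ and $\mu$ interchanged. Adding the two proves (a).

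In (b), part (a) forces $\nu'=0$, so the group is $\Hom_G(L(\mu),L(\lambda))$. In (c), if $\nu'$ were $0$, the group would be $\Ext^n_G(\Delta(0),\nabla(\nu))$, which vanishes by (B).
\end{proof}

\section{Relating $G(q)$-cohomology and $G$-cohomology to cycles}

Fix $q=p^r$ with $r\geq1$, and let $\lambda,\mu\in X_r^+$. A \emph{cycle of degree $n$} for $(\lambda,\mu)$ is a family of dominant weights $\nu_i$ and non-negative integers $n_i$, indexed by $i\in\Z/r\Z$, such that
$$\sum_in_i=n\qquad\text{and}\qquad E^{n_i}_{\lambda_i,\mu_i}(\nu_i,\nu_{i+1})\neq0\quad\text{for all }i.$$

\begin{thm}\label{cycles}
(a) If there is no cycle of degree $n$ for $(\lambda,\mu)$, then
$$\Ext^n_G(L(\mu),L(\lambda))=0=\Ext^n_{G(q)}(L(\mu),L(\lambda)).$$

(b) If every cycle of degree at most $m$ for $(\lambda,\mu)$ has $\nu_0=0$, then the restriction map
$$\Ext^n_G(L(\mu),L(\lambda))\to\Ext^n_{G(q)}(L(\mu),L(\lambda))$$
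is bijective for $n\leq m$ and injective for $n=m+1$.
\end{thm}

\begin{proof}
Let $\Gamma=G^r$, with coordinates $x_i$ for $i\in\Z/r\Z$. Regard $G$, and hence $G(q)$, as a closed subgroup of $\Gamma$ by means of $g\mapsto(g,F(g),\dots,F^{r-1}(g))$. By (A), the $\Gamma$-module
$$M:=\bigl(L(\mu_0)^*\otimes L(\lambda_0)\bigr)\boxtimes\cdots\boxtimes\bigl(L(\mu_{r-1})^*\otimes L(\lambda_{r-1})\bigr)$$
restricts to the $G$-module $L(\mu)^*\otimes L(\lambda)$.

We first identify the two homogeneous spaces. For $x\in\Gamma$, put
$$y_i:=x_iF(x_{i-1})^{-1},\qquad i\in\Z/r\Z.$$
The map $x\mapsto y$ is the Lang map of the endomorphism $\sigma$ given by $\sigma(x)_i=F(x_{i-1})$. This is the Frobenius morphism of an $\Fp$-structure on $\Gamma$, and $\Gamma^\sigma=G(q)$. By (D), the coordinates $y_0,\dots,y_{r-1}$ identify $\Gamma/G(q)$ with $G^r$.

Next, $x\mapsto(x_0,y_1,\dots,y_{r-1})$ is an automorphism of the variety $\Gamma$, since $x_i=y_iF(x_{i-1})$. Right multiplication by $g\in G$ replaces $x_0$ by $x_0g$ and fixes $y_1,\dots,y_{r-1}$. So the latter coordinates identify $\Gamma/G$ with $G^{r-1}$. Both quotients are therefore affine, and their coordinate algebras are
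$$A':=k[\Gamma/G]=k\otimes k[G]^{\otimes(r-1)}\ \subseteq\ k[G]^{\otimes r}=k[\Gamma/G(q)]=:A.$$
By (E), the restriction map in (b) is the map
\begin{equation}\label{res}
\opH^n(\Gamma,M\otimes A')\to\opH^n(\Gamma,M\otimes A)
\end{equation}
induced by this inclusion.

For $z\in\Gamma$, replacing $x$ by $z^{-1}x$ replaces $y_i$ by $z_i^{-1}y_iF(z_{i-1})$. Thus $z$ acts on the $i$th tensor factor of $A$ as the pair $(z_i,F(z_{i-1}))$ acts in (C). The section of that factor labelled $\nu_i$ contributes $\nabla(\nu_i)$ to the $i$th copy of $G$, and $\nabla(\nu_i^*)^{[1]}$ to the $(i-1)$st copy. It follows that $A$ has a filtration with sections
$$S_\nu:=\bigl(\nabla(\nu_0)\otimes\nabla(\nu_1^*)^{[1]}\bigr)\boxtimes\cdots\boxtimes\bigl(\nabla(\nu_{r-1})\otimes\nabla(\nu_0^*)^{[1]}\bigr),$$
one for each $\nu\in(X^+)^r$. Likewise $A'$ is filtered by the $S_\nu$ with $\nu_0=0$, and $A/A'=(k[G]/k)\otimes k[G]^{\otimes(r-1)}$ by the $S_\nu$ with $\nu_0\neq0$.

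The K\"unneth formula now gives
$$\opH^n(\Gamma,M\otimes S_\nu)\cong\bigoplus_{n_0+\cdots+n_{r-1}=n}\ \bigotimes_{i}E^{n_i}_{\lambda_i,\mu_i}(\nu_i,\nu_{i+1}).$$
This is zero unless the $\nu_i$ are the weights of a cycle of degree $n$. Under the hypothesis of (a), both sides of (\ref{res}) therefore vanish. Under the hypothesis of (b), we get $\opH^n(\Gamma,M\otimes A/A')=0$ for all $n\leq m$, and the long exact sequence containing (\ref{res}) completes the proof.
\end{proof}

\section{Digits and shifts}

Fix $m\geq0$, and put
$$N:=2m(h-1).$$
The digit bound and the comparison of $G$ with $G(q)$ are proved together.

\begin{thm}\label{digits}
Let $q=p^r$ with $r\geq1$, and let $\lambda,\mu\in X_r^+$.

(a) If $\lambda$ and $\mu$ differ in more than $N+m$ digits, then $\Ext^n_G(L(\mu),L(\lambda))$ and $\Ext^n_{G(q)}(L(\mu),L(\lambda))$ vanish for all $n\leq m$.

(b) If $r>N$ and $\lambda_i=\mu_i=0$ for $0\leq i<N$, then the restriction map
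$$\Ext^n_G(L(\mu),L(\lambda))\to\Ext^n_{G(q)}(L(\mu),L(\lambda))$$
is bijective for $n\leq m$ and injective for $n=m+1$.
\end{thm}

\begin{proof}
Consider any cycle $(\nu_i,n_i)$ of degree at most $m$ for $(\lambda,\mu)$. Summing Corollary \ref{step}(a) over $i\in\Z/r\Z$ gives
$$p\sum_i|\nu_i|\leq\sum_i|\nu_i|+2m(p-1)(h-1),$$
that is, $\sum_i|\nu_i|\leq N$. Hence
\begin{equation}\label{few}
\text{at most $N$ of the weights $\nu_i$ are nonzero.}
\end{equation}

At most $m$ of the $n_i$ are nonzero, and Corollary \ref{step}(b) gives $\lambda_i=\mu_i$ wherever $\nu_i$ and $n_i$ both vanish. So $\lambda$ and $\mu$ differ in at most $N+m$ digits. Under the hypothesis of (a) there is therefore no such cycle, and Theorem \ref{cycles}(a) applies.

Under the hypothesis of (b), suppose that $\nu_0\neq0$. Corollary \ref{step}(c) then shows in turn that $\nu_1,\dots,\nu_N$ are nonzero. The indices $0,\dots,N$ are distinct modulo $r$, so this contradicts (\ref{few}). Thus $\nu_0=0$, and Theorem \ref{cycles}(b) applies.
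\end{proof}

It remains to rotate a string of zero digits to the front, as in \cite{PSS}. The following result contains \cite[Thm.~5.8]{PSS}. For an integer $\epsilon\geq0$, put
$$r_0(\Phi,m,\epsilon):=(N+1)(N+m+\epsilon+1).$$
This number does not involve $p$, and it exceeds both $N$ and $\epsilon$.

\begin{thm}\label{main}
Let $p$ be any prime, let $q=p^r$, and let $\lambda\in X_r^+$.

(a) If $r\geq r_0(\Phi,m,0)$, there is an $e\geq0$ such that, with $\lambda'=\lambda^{[e]_q}$ and for all $n\leq m$,
\begin{align*}
\opH^n(G(q),L(\lambda))&\cong\opH^n(G(q),L(\lambda)^{[e]})\cong\opH^n(G(q),L(\lambda'))\\
&\cong\opH^n_\gen(G,L(\lambda'))\cong\opH^n(G,L(\lambda')).
\end{align*}

(b) Suppose that $r\geq r_0(\Phi,m,\epsilon)$, and that $\mu\in X_r^+$ has at most $\epsilon$ nonzero digits, as is the case if $\mu\in X_\epsilon^+$. Then there is an $e\geq0$ such that, with $\lambda'=\lambda^{[e]_q}$, $\mu'=\mu^{[e]_q}$, and for all $n\leq m$,
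\begin{align*}
\Ext^n_{G(q)}(L(\mu),L(\lambda))&\cong\Ext^n_{G(q)}(L(\mu)^{[e]},L(\lambda)^{[e]})\cong\Ext^n_{G(q)}(L(\mu'),L(\lambda'))\\
&\cong\Ext^n_{G,\gen}(L(\mu'),L(\lambda'))\cong\Ext^n_G(L(\mu'),L(\lambda')).
\end{align*}

(c) For the same $\lambda'$ and $\mu'$ (with $\mu'=0$ in case (a)), the restriction map
\begin{equation}\label{stable}
\Ext^n_G(L(\mu'),L(\lambda'))\to\Ext^n_{G(p^s)}(L(\mu'),L(\lambda'))
\end{equation}
is an isomorphism for all $s\geq r$ and $n\leq m$. Hence so is the map\footnote{When $r$ divides $\ell$, this is ordinary restriction. Otherwise $G(q)$ is not a subgroup of $G(p^{r+\ell})$, and we mean the unique map compatible with restriction from $G$.}
$$\Ext^n_{G(p^{r+\ell})}(L(\mu'),L(\lambda'))\to\Ext^n_{G(q)}(L(\mu'),L(\lambda'))$$
for every $\ell\geq0$.
\end{thm}

\begin{proof}
Part (a) is the case $\epsilon=0$, $\mu=0$ of (b), so we work under the hypotheses of (b). We first choose $e$ so that (\ref{stable}) is an isomorphism. Note that regarding a weight in $X_r^+$ as an element of $X_s^+$, for $s\geq r$, merely appends zero digits.

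If $\lambda$ and $\mu$ differ in more than $N+m$ digits, take $e=0$. Both sides of (\ref{stable}) vanish, by Theorem \ref{digits}(a) applied to $p^s$.

Otherwise there are at most $N+m+\epsilon$ positions $i$ at which $\lambda_i$ or $\mu_i$ is nonzero. The interval $0\leq i<r$ contains $N+m+\epsilon+1$ disjoint blocks of $N+1$ consecutive positions. On one of these blocks, starting at $a$ say, all digits of $\lambda$ and $\mu$ vanish. Take $e=r-a$. Then $\lambda'_i=\lambda_{a+i}=0$ and $\mu'_i=\mu_{a+i}=0$ for $0\leq i\leq N$. Since $s\geq r>N$, Theorem \ref{digits}(b) applied to $p^s$ shows that (\ref{stable}) is an isomorphism. This proves (c).

The maps (\ref{stable}) are compatible with restriction between the finite groups. So they identify $\Ext^n_G(L(\mu'),L(\lambda'))$ with the limit $\Ext^n_{G,\gen}(L(\mu'),L(\lambda'))$, and this limit with its term at $q$. These are the last two isomorphisms in (b). The second isomorphism comes from (A). The first is pull-back along the automorphism $F^e$ of $G(q)$.\footnote{This isomorphism is linear. A semilinear one, as in \cite{PSS}, is obtained by raising coordinates to the power $p^e$ in $\Fp$-rational bases of $L(\lambda)$ and $L(\mu)$.}
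\end{proof}

\begin{rems}
(a) The generic cohomology theorem was not used above, and it can be recovered. Let $M$ be a finite dimensional $G$-module whose composition factors have $p^f$-restricted highest weights, where $f\geq1$, and let $e\geq N$. Theorem \ref{digits}(b), with $\mu=0$ and $r=e+f$, applies to each composition factor of $M^{[e]}$. By the five lemma, restriction
$$\opH^n(G,M^{[e]})\to\opH^n(G(p^{e+f}),M^{[e]})$$
is bijective for $n\leq m$ and injective for $n=m+1$. This is \cite[Thm.~6.6]{CPSK77} with different conditions on $e$ and $f$. We have not tried to optimize the constants; bounds independent of the root system are given in \cite{BNP14}.

(b) The hypothesis on $\mu$ enters only in finding the block of zero digits, and Theorem \ref{digits} holds without it. Some such hypothesis is needed in Theorem \ref{main}(b), as the $SL_2$ example in \cite[Rem.~5.9]{PSS} shows.
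\end{rems}

\end{document}
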